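\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oc}{H(\C)}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spn}{span}

\title[Hypercyclic algebras of typical operators]{Hypercyclic algebras of typical operators on the space of entire functions: the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Polish spaces of operators on the algebra $\oc$ of entire functions introduced by Alexandre, Gilmore and Grivaux, which depend on two sequences of parameters. We find all the sequences for which a typical operator has a hypercyclic algebra. This happens as soon as the space contains one hypercyclic operator, and the algebra can then be taken dense and free on continuum many generators. We also determine when all nonzero entire functions of finite order are hypercyclic for a typical operator, and when all nonzero entire functions are. In the latter case, a typical operator has no non-trivial closed invariant subset.
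\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to decide in exactly which of the spaces of operators considered in \cite{AGG} a typical element has a hypercyclic algebra, and to find out how large this algebra can be.

A vector is \emph{hypercyclic} for a continuous linear operator $T$ if its orbit under $T$ is dense. When the underlying space is a topological algebra, a \emph{hypercyclic algebra} for $T$ is a nonzero subalgebra, not necessarily unital, all of whose nonzero elements are hypercyclic. Bayart and Matheron \cite{BM} and Shkarin \cite{Shk} found such an algebra for the differentiation operator on $\oc$. Many other examples followed, including dense algebras that are not finitely generated; see \cite{Bay,BP,BCP}. Recently Costa Jr.\ and Rocha \cite{CR} proved that, in a separable infinite-dimensional Fr\'echet algebra, every dense subalgebra of countable dimension is a hypercyclic algebra for some operator.

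A property of the points of a Polish space is \emph{typical} if it holds on a comeager set. Typical properties of Banach space operators are studied in \cite{EM,GMM,ZK}, among other works. Here we use the following setting from \cite{AGG}. For $f=\sum_{m\ge0}\hat f(m)z^m$ and $r\ge1$, put
\[
\norm{f}_r=\sum_{m\ge0}|\hat f(m)|\,r^m .
\]
Given positive real numbers $(M_j)_{j\ge1}$ and positive integers $(k_j)_{j\ge1}$, let $\cl=\cl_{(M_j),(k_j)}$ be the set of linear maps $T\colon\oc\to\oc$ such that
\[
\norm{Tf}_j\le M_j\norm{f}_{k_j}\qquad\text{for all } j\ge1\text{ and } f\in\oc .
\]
With the topology of pointwise convergence, $\cl$ is a Polish space. The main theorem of Alexandre, Gilmore and Grivaux \cite[Theorem 1.1]{AGG} says that a typical $T\in\cl$ has a hypercyclic algebra provided that
\begin{equation}\label{eq:AGG}
\begin{gathered}
j^\alpha=o(M_j)\quad\text{for every }\alpha\ge1,\\
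M_j\ge j+1,\quad k_j\ge j+2,\quad M_1<k_1\le k_j\quad\text{for every }j\ge1 .
\end{gathered}
\end{equation}

Our first result replaces \eqref{eq:AGG} by a necessary and sufficient condition. When $k_j\ge j$ for every $j$, we set
\[
\rho=\lim_{m\to\infty}\ \inf_{j\ge1}M_j\,(k_j/j)^m\in[0,+\infty],
\]
the limit of a nondecreasing sequence. We call the sequences $(M_j)$, $(k_j)$ \emph{admissible} if one of the following holds:
\begin{enumerate}[(I)]
\item $k_j>j$ for every $j$, and $\inf_jM_jk_j^m>0$ for some $m\ge0$;
\item $k_j\ge j$ for every $j$, with equality for at least one $j$; $M_j>1$ whenever $k_j=j$; and $\rho\ge1$.
\end{enumerate}
The second requirement in (I) only says that $\cl\neq\{0\}$.

\begin{theorem}\label{thm:A}
For arbitrary sequences $(M_j)$ and $(k_j)$, the following assertions are equivalent:
\begin{enumerate}[\normalfont(a)]
\item the sequences are admissible;
\item $\cl$ contains a hypercyclic operator;
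\item a typical $T\in\cl$ has a hypercyclic algebra;
\item a typical $T\in\cl$ has a dense hypercyclic algebra generated by continuum many algebraically independent functions.
\end{enumerate}
\end{theorem}

For instance, the theorem applies to $k_j=j+1$, $M_j=j^{-100}$, and to $k_j=j$, $M_j=1+2^{-j}$. In both cases all operators in $\cl$ have triangular matrices.

Under one more assumption, which is again necessary, the algebra can be prescribed in advance.

\begin{theorem}\label{thm:B}
Suppose that the sequences are admissible and that $\inf_jM_j/j>0$. Let $\Sigma$ be a $\sigma$-compact subset of $\oc$. Then, for a typical $T\in\cl$, every nonzero element of $\Sigma$ is hypercyclic. In particular, the algebra of all entire functions of finite order is a hypercyclic algebra for a typical $T\in\cl$.

If one of the two assumptions fails, then the constant function $1$ is hypercyclic for no $T\in\cl$.
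\end{theorem}

The assumptions of Theorem \ref{thm:B} are much weaker than \eqref{eq:AGG}. For countable sets and operators on Hilbert space, a result of this kind is due to Zorin-Kranich \cite{ZK}. It remains to ask whether $\Sigma$ can be replaced by the whole space.

\begin{theorem}\label{thm:C}
Suppose that the sequences are admissible and that $\inf_jM_j/j>0$.
\begin{enumerate}[\normalfont(a)]
\item If $k_j=j$ for some $j$ and $\liminf_{j\to\infty}\log k_j/\log j=1$, then for a typical $T\in\cl$ every nonzero entire function is hypercyclic.
\item In all other cases, the only closed hypercyclic algebra of a typical $T\in\cl$ is the algebra of constant functions.
\end{enumerate}
\end{theorem}

Thus, for $k_j=j$ and $M_j=2j$, a typical operator has no non-trivial closed invariant subset, and $\oc$ itself is a hypercyclic algebra for it. The \emph{existence} of such operators is known. After the examples of Atzmon \cite{Atz} on nuclear Fr\'echet spaces, Goli\'nski \cite{Gol} constructed an operator on $\oc$ without non-trivial closed invariant subspaces, and Menet \cite{Men} one without non-trivial closed invariant subsets. The new point is that this behavior is typical, and our proof does not use their constructions. By contrast, a typical contraction of $\ell_1$ or $\ell_2$ has eigenvalues \cite{EM,GMM}.

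Part (b) covers the range \eqref{eq:AGG}. It is an analogue, for typical operators, of the theorem of Bayart, Costa Jr.\ and Papathanasiou \cite{BCP} that non-constant polynomials in the differentiation operator have no closed hypercyclic algebra. We do not study closed hypercyclic algebras when $\inf_jM_j/j=0$.

The proof in \cite{AGG} relies on approximately multiplicative eigenvectors, following \cite{Bay}. We instead separate the linear dynamics from the product. One arithmetic progression of monomials carries the dynamics, and the other monomials are used to distinguish the powers of the generators. Several ingredients are borrowed: the eigenvector argument of Godefroy and Shapiro \cite{GS}, the Baire argument on tuples of generators from \cite{BP,BCP}, pole placement from control theory \cite{Won}, and Read's idea \cite{Read} of passing from cyclic to hypercyclic vectors by making powers of $T$ close to polynomials in $T$. The use of analyticity to exclude invariant subspaces goes back to \cite{Atz}.

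Section \ref{sec:prelim} describes the spaces $\cl$ and shows that admissibility is necessary. Sections \ref{sec:ext} and \ref{sec:A} complete the proof of Theorem \ref{thm:A}. In Section \ref{sec:dense} we construct two dense families of operators, from which Theorems \ref{thm:B} and \ref{thm:C}(a) are deduced in Section \ref{sec:B}. Theorem \ref{thm:C}(b) is proved in Section \ref{sec:closed}.

\section{The spaces $\cl$ and admissible sequences}\label{sec:prelim}

Let $X_r$ be the Banach algebra of power series $f$ with $\norm f_r<\infty$. Polynomials are dense in $X_r$, and closed balls of $X_{r'}$ are compact in $X_r$ when $r<r'$. We write $E_N$ for the space of polynomials of degree at most $N$, and $P_N$ for the Taylor projection onto $E_N$. The sets
\[
K_m=\{g\in\oc\;;\;\norm g_j\le M_jk_j^m\text{ for every }j\ge1\}
\]
are convex, balanced and stable under each $P_N$. We call $Tz^m$ the $m$-th \emph{column} of $T$. Since the norms are weighted $\ell_1$-norms, any choice of columns $Tz^m\in K_m$ defines an element of $\cl$. By equicontinuity, this identifies $\cl$ homeomorphically with $\prod_mK_m$.

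Call a nonempty open set $\cv\subset\cl$ \emph{basic} if it is defined by conditions on finitely many columns. As $\theta P_NTP_N\to T$ when $N\to\infty$ and $\theta\uparrow1$, we have the following.

\begin{property}\label{pr:basic}
Let $\cv$ be a basic open set. For every large $N$, there are $\theta\in(0,1)$ and an endomorphism $A$ of $E_N$ with $Az^m\in\theta K_m$ for $m\le N$, such that $\cv$ contains every $T\in\cl$ satisfying $Tz^m=Az^m$ for $m<N$.
\end{property}

The inequality $\norm{Tf-T_0f_0}_j\le M_j\norm{f-f_0}_{k_j}+\norm{(T-T_0)f_0}_j$ shows that $(T,f)\mapsto Tf$ is continuous on $\cl\times\oc$. Hence so is $(T,f)\mapsto T^nf$. Approximating $f$ by polynomials gives the next property.

\begin{property}\label{pr:cont}
Suppose that $\norm{T^nf}_r\le C\norm f_{r'}$ for all $T\in\cl$ and $f\in\oc$. Then $(T,f)\mapsto T^nf$ extends to a continuous map from $\cl\times X_{r'}$ into $X_r$.
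\end{property}

The first lemma explains the meaning of $\rho$.

\begin{lemma}\label{lem:rho}
Suppose that $k_j\ge j$ for every $j$.
\begin{enumerate}[\normalfont(a)]
\item If $\inf_jM_jk_j^m/j^{m+1}>0$ for some $m$, then $\rho=\min\{M_j\;;\;k_j=j\}$, with $\min\emptyset=+\infty$.
\item Otherwise, $TE_m\subset E_m$ for all $T\in\cl$ and $m\ge0$.
\item In both cases, the eigenvalues of $P_NTP_N$ have modulus at most $\rho$, for all $T\in\cl$ and $N\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is $c>0$ such that $M_j(k_j/j)^m\ge cj$ for all $j$ and all large $m$. In particular the minimum, say $\rho_0$, exists, and clearly $\rho\le\rho_0$. Let $r<\rho_0$. For large $m$, the inequality $M_j(k_j/j)^m\ge r$ holds if $j\ge r/c$, if $k_j=j$, and also for the finitely many remaining $j$. Hence $\rho\ge r$.

(b) If $g\in K_m$ and $n>m$, then $|\hat g(n)|\le M_jk_j^m/j^{m+1}$ for every $j$.

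(c) In case (a), $P_NTP_N$ has norm at most $M_j$ on $X_j$ whenever $k_j=j$. In case (b) it is triangular, and its $m$-th diagonal entry has modulus at most $\inf_jM_j(k_j/j)^m\le\rho$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $\cl$ contains a hypercyclic operator, then the sequences are admissible.
\end{proposition}

\begin{proof}
Let $T\in\cl$ be hypercyclic. If $k_j\le j$, then $T$ extends to a hypercyclic operator on $X_j$ of norm at most $M_j$, which is compact if $k_j<j$. Neither contractions nor compact operators on a Banach space are hypercyclic \cite[Chapter 5]{GP}. So $k_j\ge j$ for every $j$, and $M_j>1$ whenever $k_j=j$. Some column $Tz^m$ is nonzero, and $\norm{Tz^m}_1\le M_jk_j^m$ for every $j$. This gives (I) if $k_j>j$ for every $j$.

Suppose that $k_{j_0}=j_0$ for some $j_0$, and that $\rho<1$. By Lemma \ref{lem:rho}, $Tz^m=t_mz^m+g_m$ with $|t_m|\le\rho$ and $\deg g_m<m$. For $j\ge j_0$,
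\[
\norm{Tz^m}_j\le\rho j^m+(j/j_0)^{m-1}\norm{g_m}_{j_0}\le\bigl(\rho+M_{j_0}j_0/j\bigr)j^m .
\]
So $T$ is a contraction for $\norm\cdot_j$ when $j$ is large, which is absurd. Hence (II) holds.
\end{proof}

Conversely, admissibility provides a supply of columns. We say that a pair $(r,\tau)$, with $r\ge0$ and $\tau>0$, is \emph{allowed} if there is $m$ such that $r+\tau/j\le M_j(k_j/j)^m$ for all $j$. In that case, for all large $m$,
\begin{equation}\label{eq:allowed}
\lambda z^m+g\in K_m\quad\text{whenever}\quad|\lambda|\le r,\quad\deg g<m,\quad\norm g_1\le\tau .
\end{equation}

\begin{lemma}\label{lem:col}
Suppose that the sequences are admissible.
\begin{enumerate}[\normalfont(a)]
\item There are $m_0\ge0$ and $c>0$ such that $g\in K_m$ whenever $\deg g\le m-m_0$ and $\norm g_1\le c$. In case \textup{(I)}, also $g\in K_m$ whenever $\deg g<m-m_0$ and $\norm g_1\le c(m-m_0)$.
\item In case \textup{(II)}, $(r,\tau)$ is allowed if $r+\tau<\rho$. Moreover, for every $Q\ge1$ there is $\eta\in(0,1)$ such that $(1-\eta,Q\eta)$ is allowed.
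\end{enumerate}
\end{lemma}

\begin{proof}
(a) In both cases $c=\inf_jM_jk_j^{m_0}>0$ for some $m_0$. Then $M_jk_j^m\ge c\,j^{m-m_0}$ for $m\ge m_0$. In case (I), $M_jk_j^m\ge c(j+1)^{m-m_0}\ge c(m-m_0)j^{m-m_0-1}$.

(b) The first assertion follows from the definition of $\rho$. For each $j$ we have $\lim_mM_j(k_j/j)^m>1$. Choose $\eta\in(0,1)$ such that $1+Q\eta$ is smaller than this limit for all $j\le2Q$. For $j>2Q$ we have $1-\eta+Q\eta/j\le1-\eta/2<\rho$.
\end{proof}

\section{Extensions of finite rank operators}\label{sec:ext}

In this section the sequences are admissible. Fix integers $N,q\ge1$, a number $R\ge1$, and an endomorphism $A$ of $E_N$ such that $Az^m\in\theta K_m$ for $m\le N$, where $\theta\in(0,1)$. Set
\[
\Gamma=\{m>N\;;\;m\equiv-1\bmod q\},\qquad Y=E_N+\spn\{z^m\;;\;m\in\Gamma\}.
\]
An \emph{extension} of $A$ is an operator $S\in\cl$ which equals $A$ on $E_N$, maps $Y$ into $Y$, and vanishes on all monomials outside $Y$. It is \emph{finite} if $S=P_{N'}SP_{N'}$ for some $N'$. For example, $AP_N$ is a finite extension.

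\begin{proposition}\label{prop:steer}
Let $x_1,\dots,x_d,v_1,\dots,v_d\in E_N$ and $\eps>0$. There are an extension $S$ of $A$, an integer $n\ge1$ and $y_1,\dots,y_d\in Y$ such that
\[
\norm{y_i}_R<\eps\quad\text{and}\quad\norm{S^n(x_i+y_i)-v_i}_R<\eps\qquad(1\le i\le d).
\]
\end{proposition}

Case (II) requires a lemma which moves eigenvalues. We write $G_\lambda(S)$ for the set of $v\in Y$ annihilated by some power of $S-\lambda$.

\begin{lemma}\label{lem:move}
Assume \textup{(II)}. Let $S$ be a finite extension, let $|\lambda|,|\lambda'|<\rho$, and let $v\in G_\lambda(S)$. For all $N'$ and $\eps>0$, there are a finite extension $S'$, equal to $S$ on $E_{N'}$, and $v'\in G_{\lambda'}(S')$ with $\norm{v-v'}_R<\eps$.
\end{lemma}

\begin{proof}
Let $r=\max(|\lambda|,|\lambda'|)$, choose $\tau$ such that $(r,\tau)$ is allowed, and put $\delta=\tau/(2R^q)$. By subdividing the segment $[\lambda,\lambda']$, with $r$ and $\tau$ fixed, we may suppose that $|\lambda-\lambda'|<\delta$. Enlarge $N'$ so that $S=P_{N'}SP_{N'}$, $v\in E_{N'}$, and \eqref{eq:allowed} holds for $m>N'$. Let $b_1,b_2,\dots$ be the consecutive monomials of $Y$ of degree greater than $N'$.

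Since $v\in G_\lambda(S)$, there is $C>0$ with $\norm{(S-\lambda')^Lv}_1\le C\delta^L$ for every $L$. Given $L$, put $b_0=(S-\lambda')^Lv/(C\delta^L)$, and define $S'$ by changing $L$ columns of $S$:
\[
S'b_l=\lambda'b_l+\tau b_{l-1}\qquad(1\le l\le L).
\]
By \eqref{eq:allowed}, $S'$ is a finite extension. As $(S'-\lambda')^Lb_L=\tau^Lb_0$, the vector $v'=v-C(\delta/\tau)^Lb_L$ satisfies $(S'-\lambda')^Lv'=0$. Finally, $\norm{v-v'}_R=C\,2^{-L}R^{\deg b_1-q}$, which is less than $\eps$ for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steer}]
\emph{Case} (I). Take $\gamma\in\Gamma$ and a multiple $L>m_0$ of $q$. Put $b_{i,l}=z^{\gamma+(ld+i)L}$ for $1\le i\le d$ and $l\ge1$. Given $n$, let $u_i=v_i-A^nx_i$ and $b_{i,0}=u_i/(1+\norm{u_i}_1)$. Define $S$ to be $A$ on $E_N$, set
\[
Sb_{i,l}=c\,l\,b_{i,l-1}\qquad(1\le i\le d,\ 1\le l\le n),
\]
and let the other columns be zero. This is an extension by Lemma \ref{lem:col}(a). The vectors
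\[
y_i=\frac{1+\norm{u_i}_1}{c^n\,n!}\,b_{i,n}
\]
satisfy $S^n(x_i+y_i)=v_i$. Both $\norm{u_i}_1$ and $\norm{b_{i,n}}_R$ grow at most exponentially with $n$, so $\norm{y_i}_R\to0$.

\smallskip
\emph{Case} (II). By Lemma \ref{lem:col}(b), there is $\eta\in(0,1)$ such that $(\lambda,\tau)$ is allowed, where $\lambda=1-\eta$ and $\tau=2R^{qd}\eta$. Note that $\lambda<\rho$. By Lemma \ref{lem:rho}(c), the eigenvalues of $A$ have modulus at most $\theta\rho<\rho$.

Decompose the $x_i$ and the $v_i$ into generalized eigenvectors of $A$. Apply Lemma \ref{lem:move} to these components one after another, each time with $N'$ so large that the earlier work is unaffected. We obtain a finite extension $S_0$ and vectors
\[
x_i'\in G_0(S_0),\qquad v_i'\in G_\lambda(S_0),\qquad\norm{x_i'-x_i}_R<\eps,\qquad\norm{v_i'-v_i}_R<\eps .
\]
Take $\gamma\in\Gamma$ so large that $S_0=P_\gamma S_0P_\gamma$, these vectors lie in $E_\gamma$, and \eqref{eq:allowed} holds for the pair $(\lambda,\tau)$ and all $m>\gamma$. Put $b_{i,0}=v_i'/(1+\norm{v_i'}_1)$ and $b_{i,l}=z^{\gamma+(ld+i)q}$ for $l\ge1$. Define an extension $S$ by changing the following columns of $S_0$:
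\[
Sb_{i,l}=\lambda b_{i,l}+\tau b_{i,l-1}\qquad(1\le i\le d,\ l\ge1).
\]
Then $S$ extends boundedly to $X_R$. For $\zeta$ in the punctured disk $\Omega=\{0<|\zeta-\lambda|<2\eta\}$, let
\[
e_i(\zeta)=\tau\sum_{s\ge0}\frac{(S-\lambda)^sb_{i,0}}{(\zeta-\lambda)^{s+1}}+\sum_{l\ge1}\Bigl(\frac{\zeta-\lambda}{\tau}\Bigr)^{l-1}b_{i,l}.
\]
The first sum is finite. The second converges in $X_R$, because $2\eta R^{qd}=\tau$. The operator $S-\zeta$ maps the two terms to $-\tau b_{i,0}$ and $\tau b_{i,0}$ respectively, so $Se_i(\zeta)=\zeta e_i(\zeta)$.

The set $\Omega'=\{\zeta\in\Omega\;;\;|\zeta|>1\}$ is open and contains $1+\eta/2$. A functional $\phi\in X_R^*$ which annihilates $e_i(\Omega')$ annihilates $e_i(\Omega)$, by analyticity. It therefore annihilates the residue $\tau b_{i,0}$ of $e_i$ at $\lambda$. By the Hahn--Banach theorem, $v_i'$ lies in the closed span of $e_i(\Omega')$. So there are finite sums $w_i=\sum_k\alpha_{ik}e_i(\zeta_{ik})$, with $\zeta_{ik}\in\Omega'$, such that $\norm{w_i-v_i}_R<\eps$. Put
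\[
y_i=x_i'-x_i+\sum_k\alpha_{ik}\,\zeta_{ik}^{-n}\,e_i(\zeta_{ik}).
\]
For large $n$ we have $\norm{y_i}_R<\eps$ and $S^n(x_i+y_i)=w_i$. The $y_i$ lie in the closure of $Y$ in $X_R$, and it remains to replace them by nearby elements of $Y$.
\end{proof}

\section{Free hypercyclic algebras: proof of Theorem \ref{thm:A}}\label{sec:A}

The extensions of Section \ref{sec:ext} leave free the columns indexed by monomials outside $Y$. We now use these columns to create the corrections $y_i$ from powers of the generators. For $f=(f_1,\dots,f_p)$ and a multi-index $\alpha$, write $f^\alpha=f_1^{\alpha_1}\cdots f_p^{\alpha_p}$.

\begin{proposition}\label{prop:alg}
Suppose that the sequences are admissible. Let $p,D\ge1$, let $I$ be the set of multi-indices with $1\le|\alpha|\le D$, and let $V_\alpha\subset\oc$, $\alpha\in I$, be nonempty open sets. Then
\[
\{(T,f)\in\cl\times\oc^p\;;\;\exists n\ge1\ \forall\alpha\in I,\ T^nf^\alpha\in V_\alpha\}
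\]
is open and dense.
\end{proposition}

\begin{proof}
Openness follows from joint continuity. Fix a basic open set $\cv$, polynomials $g_1,\dots,g_p$ of degree at most $d_0$, and numbers $R_0\ge1$, $\eps>0$. We look for $(T,f)$ in the above set with $T\in\cv$ and $\norm{f_i-g_i}_{R_0}<\eps$. Increasing $R_0$ and decreasing $\eps$, we may suppose that $V_\alpha\supset\{g\;;\;\norm{g-v_\alpha}_{R_0}<\eps\}$ for some polynomials $v_\alpha$.

\smallskip
\emph{Step 1: rational generators.} Put
\[
q=Dd_0+2,\qquad h=\bigl(1-(z/2R_0)^q\bigr)^{-1},\qquad F_i=g_i+\delta\,h^{(D+1)^i},
\]
where $\delta>0$ is so small that $\norm{F_i-g_i}_{R_0}<\eps$. Let $u_\alpha=F^\alpha$. Each $u_\alpha$ is a sum of products of a polynomial of degree at most $q-2$ and a power series in $z^q$. Hence
\begin{equation}\label{eq:gap}
\hat u_\alpha(m)=0\quad\text{if }m\equiv-1\bmod q .
\end{equation}
Also, $u_\alpha$ has a pole of order $\sum_i\alpha_i(D+1)^i$ at $2R_0$. These orders are positive and distinct, so no non-trivial linear combination of the $u_\alpha$ is a polynomial.

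\smallskip
\emph{Step 2: functionals separating the $u_\alpha$.} Let $k=(D+1)^{p+1}$ and $s=kq$. Each $h^{-k}u_\alpha$ is a polynomial, and $h^{-k}$ is a polynomial of degree $s$ with constant term $1$. So the Taylor coefficients of the $u_\alpha$ eventually satisfy a common linear recurrence of order $s$, with nonzero extreme coefficients. Writing $w_m(u)=(\hat u(m),\dots,\hat u(m+s-1))$, we get an invertible matrix $B$ and an integer $m_1\ge1$ such that
\[
w_{m+1}(u_\alpha)=B\,w_m(u_\alpha)\qquad(m\ge m_1,\ \alpha\in I).
\]
The vectors $w_{m_1}(u_\alpha)$ are linearly independent by Step 1. Choose linear forms $\Lambda_\alpha$ on $\C^s$ with $\Lambda_\alpha(w_{m_1}(u_\beta))=\delta_{\alpha\beta}$. In the expression $\Lambda_\alpha(B^{m_1-m}w_m(u))$, delete the terms involving $\hat u(l)$ with $l\equiv-1\bmod q$, and call the result $\psi_{m,\alpha}(u)$. By \eqref{eq:gap}, there is $R\ge R_0$ such that, for all $m\ge m_1$ and $l\ge0$,
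\begin{equation}\label{eq:psi}
\begin{gathered}
\psi_{m,\alpha}(u_\beta)=\delta_{\alpha\beta},\qquad|\psi_{m,\alpha}(z^l)|\le R^m,\\
\psi_{m,\alpha}(z^l)=0\quad\text{if }l<m,\text{ or }l\ge m+s,\text{ or }l\equiv-1\bmod q .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 3: the operator.} Take $N$ and $A$ as in Property \ref{pr:basic}, with all the $v_\alpha$ in $E_N$. Put $x_\alpha=AP_Nu_\alpha$ and $N_0=N+m_0+m_1$, with $m_0$ and $c$ as in Lemma \ref{lem:col}. Proposition \ref{prop:steer} gives an extension $S$, an integer $n$ and $y_\alpha\in Y$ such that
\[
R^{N_0}\sum_{\alpha\in I}\norm{y_\alpha}_R\le c\qquad\text{and}\qquad S^n(x_\alpha+y_\alpha)\in V_\alpha .
\]
Define
\[
Tu=Su+\sum_{\alpha\in I}\sum_{m\ge0}\hat y_\alpha(m)\,\psi_{m+N_0,\alpha}(u)\,z^m ,
\]
where the sum is finite. By \eqref{eq:psi}, $T=S$ on $Y$. If $z^l\notin Y$, then $Sz^l=0$. So $Tz^l$ is zero or has degree at most $l-m_0$, and $\norm{Tz^l}_1\le c$. By Lemma \ref{lem:col}(a), $T\in\cl$, and hence $T\in\cv$.

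Finally, let $f_i=P_{N'}F_i$ with $N'$ large. Then $\norm{f_i-g_i}_{R_0}<\eps$. The polynomial $f^\alpha$ satisfies \eqref{eq:gap}, for the same reason as $u_\alpha$, and agrees with $u_\alpha$ up to degree $N'$. Thus $Sf^\alpha=x_\alpha$ and $Tf^\alpha=x_\alpha+y_\alpha\in Y$. It follows that $T^{n+1}f^\alpha=S^n(x_\alpha+y_\alpha)\in V_\alpha$.
\end{proof}

We shall use two classical results. The Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kec} says that a comeager subset of a product of two Polish spaces has comeager sections over a comeager set. Mycielski's theorem \cite{Myc} says the following. If $X$ is a nonempty Polish space without isolated points and $G_p\subset X^p$ is comeager for each $p\ge1$, then $X$ has a dense subset of the cardinality of the continuum, all of whose $p$-tuples of distinct elements belong to $G_p$, for every $p$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
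The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are clear, and (b)$\Rightarrow$(a) is Proposition \ref{prop:nec}. Assume (a). For $T\in\cl$, let $G_p(T)$ be the set of $f\in\oc^p$ such that, for every $D$, the tuple $(f^\alpha)_{1\le|\alpha|\le D}$ is hypercyclic for $T\oplus\dots\oplus T$. Apply Proposition \ref{prop:alg} with the $V_\alpha$ in a countable basis, and then the Kuratowski--Ulam theorem. For a typical $T$, all the sets $G_p(T)$ are comeager.

Fix such a $T$. Let $f\in G_p(T)$, and let $Q=\sum c_\alpha w^\alpha$ be a nonzero polynomial in $p$ variables without constant term. The map $(g_\alpha)\mapsto\sum c_\alpha g_\alpha$ is continuous and onto $\oc$, and it intertwines $T\oplus\dots\oplus T$ with $T$. So $Q(f)$ is hypercyclic, and in particular nonzero. The dense set given by Mycielski's theorem therefore generates an algebra as in (d).
\end{proof}

\section{Two dense families of operators in $\cl$}\label{sec:dense}

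From now on we assume that the sequences are admissible and that
\[
\mu=\inf_jM_j/j>0 .
\]
Lemma \ref{lem:rho}(a) then gives $\rho>1$. We also have, for every $m\ge0$,
\begin{equation}\label{eq:up}
g\in K_m\quad\text{whenever}\quad\deg g\le m+1,\quad\norm g_1\le\mu .
\end{equation}
If $0<r<r'<\rho$, then $r'z^m\in K_m$ for large $m$. By convexity, with $\tau=(1-r/r')\mu$, we get for all large $m$
\begin{equation}\label{eq:up2}
\lambda z^m+g\in K_m\quad\text{whenever}\quad|\lambda|\le r,\quad\deg g\le m+1,\quad\norm g_1\le\tau .
\end{equation}

Put $\ell_N(f)=\hat f(N)$. We call an endomorphism $A$ of $E_N$ a \emph{block} if:
\begin{enumerate}[(B1)]
\item $Az^m\in K_m$ for $m<N$, and $Az^N\in\theta K_N$ for some $\theta\in(0,1)$;
\item $\ker\ell_N$ contains no nonzero $A$-invariant subspace; equivalently, the forms $\ell_N,\ell_NA,\dots,\ell_NA^N$ are linearly independent.
\end{enumerate}
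Let $\chi_A$ be the characteristic polynomial of a block $A$. For $y\in E_N$, the map $A_y=A+\ell_N(\cdot)\,y$ differs from $A$ only in its last column. It satisfies (B2), and it satisfies (B1) for small $y$, by \eqref{eq:up} and convexity. We have $\chi_{A_y}=\chi_A-\Psi y$, where $\Psi y$ is the polynomial given for large $|\zeta|$ by
\[
(\Psi y)(\zeta)=\chi_A(\zeta)\,\ell_N\bigl((\zeta-A)^{-1}y\bigr)=\chi_A(\zeta)\sum_{k\ge0}\ell_N(A^ky)\,\zeta^{-k-1}.
\]
By (B2), $\Psi$ is injective. It is therefore a linear bijection from $E_N$ onto the polynomials of degree at most $N$. This proves the following.

\begin{property}\label{pr:perturb}
Every monic polynomial of degree $N+1$ close enough to $\chi_A$ is the characteristic polynomial of a block $A_y$.
\end{property}

If the dimension is allowed to grow, the spectrum can be moved much further. The case $\lambda_*=0$ of the next lemma extends the density of nilpotent operators proved in \cite[Proposition 3.2]{AGG}, in our present setting.

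\begin{lemma}\label{lem:pole}
Let $\cv$ be a basic open set, and let $|\lambda_*|<\rho$. There are $N$ and a block $A$ on $E_N$ with $\chi_A=(\zeta-\lambda_*)^{N+1}$, such that $\cv$ contains every $T\in\cl$ satisfying $Tz^m=Az^m$ for $m<N$.
\end{lemma}

\begin{proof}
Start with $N$, $\theta$ and $A$ from Property \ref{pr:basic}. The shift $Z$ on $E_N$ given by $Zz^m=\theta\mu z^{m+1}$ for $m<N$, and $Zz^N=0$, is a block. Condition (B2) is the non-vanishing of a determinant, so $(1-t)A+tZ$ satisfies it for all but finitely many $t$. Taking $t>0$ small, we may suppose that $A$ is a block. By Lemma \ref{lem:rho}(c), its spectrum lies in the open disk $D(0,\rho)$. Choose $r<\rho$, then $\tau$ as in \eqref{eq:up2}, and then $\delta\in(0,\tau)$, in such a way that $D(0,r-2\delta)$ contains $\lambda_*$ and this spectrum.

We shall repeatedly enlarge $A$ as follows. Fix $s>0$ so small that $Az^N+sz^{N+1}\in K_N$. Given $L\ge2$, scalars $\lambda_1,\dots,\lambda_L$ and $y\in E_N$, define $A'$ on $E_{N+L}$ by
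\begin{align*}
A'f&=Af+s\,\ell_N(f)\,z^{N+1}&&(f\in E_N),\\
A'z^{N+l}&=\lambda_lz^{N+l}+\tau z^{N+l+1}&&(1\le l<L),\\
A'z^{N+L}&=\lambda_Lz^{N+L}+y .
\end{align*}
The columns of index less than $N$ are unchanged. If $\ell_{N+L}$ vanishes on an $A'$-invariant subspace, then so do $\ell_{N+L-1},\dots,\ell_N$, successively. That subspace is then an $A$-invariant subspace of $E_N\cap\ker\ell_N$, hence zero. So $A'$ satisfies (B2). Taking a Schur complement gives
\begin{equation}\label{eq:char}
\chi_{A'}=\chi_A\prod_{l=1}^L(\zeta-\lambda_l)-s\,\tau^{L-1}\,\Psi y .
\end{equation}
A first enlargement with $\lambda_l=0$ and $y=0$ yields a block by \eqref{eq:up}, and only adds the eigenvalue $0$. We may thus suppose that \eqref{eq:up2} holds for all $m>N$.

Now suppose that $\chi_A=\chi_1\cdot(\zeta-\lambda)^n$ with $n\ge1$, and that $\lambda,\lambda'\in D(0,r-2\delta)$ satisfy $|\lambda-\lambda'|<\delta$. We claim that, for large $L$, some enlargement is a block with characteristic polynomial $\chi_1\cdot(\zeta-\lambda')^{n+L}$. Divide:
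\[
(\zeta-\lambda')^{n+L}=(\zeta-\lambda)^nQ_L+H_L,\qquad\deg H_L<n .
\]
Since $H_L$ is a Taylor polynomial at $\lambda$ of the left-hand side, its coefficients are $O(\delta^L)$. By Rouch\'e's theorem on the circle $|\zeta-\lambda'|=2\delta$, the roots $\lambda_1,\dots,\lambda_L$ of $Q_L$ lie in $D(\lambda',2\delta)\subset D(0,r)$ when $L$ is large. Use these roots in the enlargement, together with
\[
y=-s^{-1}\tau^{1-L}\,\Psi^{-1}(\chi_1H_L).
\]
Then \eqref{eq:char} gives the desired characteristic polynomial. Moreover $\norm y_1=O((\delta/\tau)^L)$, so $\norm y_1<\tau$ for large $L$. Since also $|\lambda_l|<r$, (B1) follows from \eqref{eq:up2}. This proves the claim.

Finitely many applications of the claim move each factor $(\zeta-\lambda)^n$ of $\chi_A$ in turn along the segment $[\lambda,\lambda_*]$. The lemma follows.
\end{proof}

Our first dense family consists of operators for which a given polynomial in $T$ is a power of $T$.

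\begin{proposition}\label{prop:power}
Let $p$ be a polynomial with $p(0)=0$ and $p(1)\ne0$. The operators $T\in\cl$ such that $T^n=p(T)$ for some $n\ge1$ are dense in $\cl$.
\end{proposition}

\begin{proof}
Write $p=\zeta p_1$. Given a basic open set $\cv$, apply Lemma \ref{lem:pole} with $\lambda_*=1$. The functions $(1+w/n)^n-p_1(1+w/n)$ converge locally uniformly to $e^w-p_1(1)$, which has infinitely many zeros. By Hurwitz's theorem, for large $n$ the equation $\zeta^n=p_1(\zeta)$ has $N+1$ distinct roots of the form $1+O(1/n)$. By Property \ref{pr:perturb}, for large $n$ they are the eigenvalues of a block $A_y$. This block is diagonalizable, so $A_y^n=p_1(A_y)$. The operator $T=A_yP_N$ belongs to $\cv$ and satisfies $T^{n+1}=p(T)$.
\end{proof}

The operators of the second family have Jacobi matrices in a suitable basis.

\begin{proposition}\label{prop:cyclic}
Let $R\ge1$. There is a dense set of $T\in\cl$ which extend boundedly to $X_R$ and have the following property: for every nonzero $f\in X_{25R}$, the space $\spn\{T^nf\;;\;n\ge1\}$ is dense in $X_R$.
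\end{proposition}

\begin{proof}
Put $t=1/(5R)$, and fix $a>0$ with $a(t+t^{-1})\le\mu$. Given a basic open set $\cv$, apply Lemma \ref{lem:pole} with $\lambda_*=0$. For $0<\eta\le a$, let $J_0$ be the matrix of size $N+1$ with entries $\eta$ next to the diagonal and $0$ elsewhere. For small $\eta$, Property \ref{pr:perturb} gives a block $A_y$ with the same characteristic polynomial as $J_0$. The form $\ell_N$ is a cyclic vector for the transpose of $A_y$, and the last coordinate is a cyclic vector for the transpose of $J_0$. Both are thus similar to the same companion matrix, with matching cyclic vectors. So $E_N$ has a basis $e_0,\dots,e_N$ in which $A_y$ has matrix $J_0$ and $\ell_N(e_m)=\delta_{mN}$.

For $0<s\le a$, define
\begin{align*}
Tf&=A_yf+s\,\ell_N(f)\,z^{N+1}&&(f\in E_N),\\
Tz^{N+1}&=s\,e_N+a\,t\,z^{N+2},\\
Tz^m&=a\,(t^{-1}z^{m-1}+t\,z^{m+1})&&(m\ge N+2).
\end{align*}
If $s$ is small, then $T\in\cl$ by (B1) and \eqref{eq:up}, and hence $T\in\cv$. Clearly $T$ is bounded on $X_R$. Setting $e_m=t^{m-N-1}z^m$ for $m>N$, we have
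\[
Te_m=a_{m-1}e_{m-1}+a_me_{m+1}\qquad(m\ge0).
\]
Here $a_{-1}=0$, $a_m=\eta$ for $0\le m<N$, $a_N=s$, and $a_m=a$ for $m>N$.

On $\ell_2$, this matrix defines a self-adjoint operator of norm at most $2a$, for which the first basis vector is cyclic. By the spectral theorem, there is a probability measure $\nu$ on $[-2a,2a]$ such that the real polynomials defined by
\[
\pi_0=1,\qquad\zeta\pi_m=a_{m-1}\pi_{m-1}+a_m\pi_{m+1}
\]
form an orthonormal basis of $L^2(\nu)$. In particular $\nu$ has infinite support. For $|\zeta|\le3a$ and $m>N$ we have $|\pi_{m+1}|\le3|\pi_m|+|\pi_{m-1}|$. Hence $|\pi_m(\zeta)|\le C4^m$ on this disk, for some constant $C$.

Let $f=\sum_m\xi_me_m\in X_{25R}$ and $\phi\in X_R^*$ be nonzero. By the choice of $t$, both $\xi_m$ and $\phi(e_m)$ are $O(5^{-m})$. Therefore
\[
F=\sum_m\xi_m\pi_m\qquad\text{and}\qquad\Phi=\sum_m\phi(e_m)\,\pi_m
\]
are holomorphic in $D(0,3a)$. Neither vanishes identically, since neither is zero in $L^2(\nu)$. The matrix of $T$ in $(e_m)$ is that of multiplication by $\zeta$ in $(\pi_m)$. So $\phi(T^ne_m)=\int\zeta^n\pi_m\Phi\,d\nu$, and summing over $m$ gives
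\[
\phi(T^nf)=\int\zeta^nF(\zeta)\Phi(\zeta)\,d\nu(\zeta).
\]
If this were zero for all $n\ge1$, the holomorphic function $\zeta F\Phi$ would vanish on the support of $\nu$, an infinite compact subset of $D(0,3a)$. This is impossible, and the Hahn--Banach theorem concludes the proof.
\end{proof}

\section{Prescribed hypercyclic vectors: proofs of Theorems \ref{thm:B} and \ref{thm:C}(a)}\label{sec:B}

We keep the assumptions of Section \ref{sec:dense}. Both results rest on the following lemma.

\begin{lemma}\label{lem:baire}
Let $R\ge1$, and assume one of the following:
\begin{enumerate}[\normalfont(i)]
\item $\ck$ is a compact subset of $\oc\setminus\{0\}$;
\item $\ck$ is a compact subset of $X_{25R}\setminus\{0\}$, and for each $n$ there is $C_n$ such that $\norm{T^nf}_R\le C_n\norm f_{25R}$ for all $T\in\cl$ and $f\in\oc$.
\end{enumerate}
Then, for a typical $T\in\cl$, the set $\{T^nf\;;\;n\ge1\}$ is dense in $X_R$ for every $f\in\ck$.
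\end{lemma}

\begin{proof}
In both cases the maps $(T,f)\mapsto T^nf$ are continuous from $\cl\times\ck$ into $X_R$; in case (ii) this is Property \ref{pr:cont}. Let $\mathcal P$ be the countable set of polynomials with coefficients in $\mathbb Q+i\mathbb Q$ such that $p(0)=0$ and $p(1)\ne0$. For a nonempty $V$ in a countable basis of $X_R$, for $p\in\mathcal P$ and for $k\ge1$, put
\begin{align*}
\mathcal O_V&=\{T\in\cl\;;\;\forall f\in\ck\ \exists p'\in\mathcal P,\ p'(T)f\in V\},\\
\mathcal O_{p,k}&=\{T\in\cl\;;\;\exists n\ge1\ \forall f\in\ck,\ \norm{T^nf-p(T)f}_R<1/k\}.
\end{align*}
These sets are open because $\ck$ is compact. They are dense by Propositions \ref{prop:cyclic} and \ref{prop:power} respectively. If $T$ belongs to all of them and $f\in\ck$, then the closure of $\{T^nf\;;\;n\ge1\}$ in $X_R$ contains the dense set $\{p(T)f\;;\;p\in\mathcal P\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
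The set $\Sigma\setminus\{0\}$ is a countable union of compact sets. Apply Lemma \ref{lem:baire}(i) to each of them, for every integer $R$. A subset of $\oc$ which is dense in every $X_R$ is dense in $\oc$, so the first assertion follows. The functions of finite order form an algebra. It is the union over $k\ge1$ of the sets $\{f\;;\;|f(z)|\le k\exp(|z|^k)\text{ on }\C\}$, which are compact by Montel's theorem.

For the converse, non-admissible sequences are covered by Proposition \ref{prop:nec}. If $\inf_jM_j/j=0$, then $K_0$ consists of constants, so every $T\in\cl$ maps constants to constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(a)}]
Let $k_{j_0}=j_0$, and let $j_0\le r<r'$. For an integer $j>r$, write $r=j_0^{1-\theta}j^\theta$, so that $\theta=\log(r/j_0)/\log(j/j_0)$. By H\"older's inequality, every $T\in\cl$ satisfies
\[
\norm{Tz^m}_r\le\norm{Tz^m}_{j_0}^{1-\theta}\,\norm{Tz^m}_j^\theta\le M_{j_0}^{1-\theta}M_j^\theta\,\bigl(r\,(k_j/j)^\theta\bigr)^m .
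\]
By assumption, $\theta\log(k_j/j)\to0$ along a sequence of integers $j$. So we may choose $j$ with $r(k_j/j)^\theta\le r'$. We obtain $\norm{Tf}_r\le C\norm f_{r'}$, with $C$ independent of $T$ and $f$. Using $n-1$ intermediate radii, we see that the estimate in Lemma \ref{lem:baire}(ii) holds for every $R\ge j_0$.

Apply that lemma, for all integers $R\ge j_0$ and $k\ge1$, to
\[
\ck_{R,k}=\{f\;;\;\norm f_{26R}\le k,\ \norm f_1\ge1/k\},
\]
which is compact in $X_{25R}\setminus\{0\}$. For each $R$, every nonzero entire function belongs to some $\ck_{R,k}$. Hence, for a typical $T$, every nonzero entire function has an orbit which is dense in all these spaces $X_R$, and thus in $\oc$.
\end{proof}

\section{Closed hypercyclic algebras: proof of Theorem \ref{thm:C}(b)}\label{sec:closed}

We keep the assumptions of Section \ref{sec:dense}, and suppose that the condition in Theorem \ref{thm:C}(a) fails. Then either $k_j>j$ for every $j$, or there are $\delta>0$ and $j_1$ such that $k_j\ge j^{1+\delta}$ for $j\ge j_1$. We write $\mm(h,s)=\max_{|z|\le s}|h(z)|$. We first find operators whose iterates detect the values of a function far from the origin.

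\begin{lemma}\label{lem:W}
There are an integer $J\ge1$ and radii $0<s_n<t_n$, with $s_n\to\infty$, having the following property. For every $n\ge1$ and every $\zeta$ with $|\zeta|=t_n$, there is $W\in\cl$ such that, for each $N$ and some constant $C$,
\[
|h(\zeta)|\le C\norm{W^nh}_J,\qquad\norm{P_NW^kh}_1\le C\,\mm(h,s_n)\qquad(0\le k<n,\ h\in\oc).
\]
\end{lemma}

\begin{proof}
Suppose first that $k_j>j$ for every $j$. Take $J=1$, $s_n=n-\frac12$, $t_n=n$, and $Wh=\mu\,h(\cdot+\zeta/n)$. Then $\norm{Wz^m}_j=\mu(j+1)^m\le M_jk_j^m$, so $W\in\cl$. The first inequality holds because $(W^nh)(0)=\mu^nh(\zeta)$. The second follows from Cauchy's estimates at the points $k\zeta/n$.

In the other case, take $J=2j_1$, $s_n=2^{n\delta}$, $t_n=2s_n$, and
\[
Wz^m=\mu\,z^m(z/j_1)^{\lfloor\delta m\rfloor}.
\]
Considering $j<j_1$ and $j\ge j_1$ separately, we get $\norm{Wz^m}_j\le\mu k_j^m$, so $W\in\cl$. The map $\sigma(m)=m+\lfloor\delta m\rfloor$ is injective, and
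\[
W^nz^m=\mu^nz^m(z/j_1)^{\sigma^n(m)-m},\qquad\sigma^n(m)-m\ge n(\delta m-1).
\]
Hence $\norm{W^nh}_J\ge(\mu/2)^n\norm h_{t_n}\ge(\mu/2)^n|h(\zeta)|$. The second inequality follows from $P_NW^k=P_NW^kP_N$ and Cauchy's estimates.
\end{proof}

\begin{proposition}\label{prop:growth}
A typical $T\in\cl$ has the following property: for every non-constant $f\in\oc$ and every $n\ge1$, there are infinitely many $l$ with $\norm{T^nf^l}_J>\mm(f,s_n)^l$.
\end{proposition}

\begin{proof}
Fix $n$, a point $\zeta$ with $|\zeta|=t_n$, and an integer $k\ge1$. Iterating the inequalities defining $\cl$, choose $r\ge t_n$, depending only on $n$, such that the operators $T^n$, $T\in\cl$, are uniformly bounded from $X_r$ into $X_J$. The set
\[
\ck=\{f\;;\;\norm f_{r+1}\le k,\ |f(\zeta)|\ge\mm(f,s_n)+1/k\}
\]
is compact in the Banach algebra $X_r$. By Property \ref{pr:cont}, the set
\[
\mathcal O_{n,\zeta,k}=\{T\in\cl\;;\;\forall f\in\ck\ \exists l\ge k,\ \norm{T^nf^l}_J>\mm(f,s_n)^l\}
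\]
is therefore open.

To see that it is dense, let $T_0\in\cl$, and take $W$ from Lemma \ref{lem:W}. The operator $T=T_0P_N+W(I-P_N)$ belongs to $\cl$ and tends to $T_0$ as $N\to\infty$. We have
\[
T^n-W^n=\sum_{i=0}^{n-1}T^{n-1-i}(T_0-W)P_NW^i .
\]
So there are $c_1,c_2>0$ such that $\norm{T^nh}_J\ge c_1|h(\zeta)|-c_2\,\mm(h,s_n)$ for all entire $h$, and by density for all $h\in X_r$. Taking $h=f^l$ with $f\in\ck$ and $l$ large shows that $T\in\mathcal O_{n,\zeta,k}$.

Intersect these sets over all $n$ and $k$, and over $\zeta$ in a countable dense subset of the circle of radius $t_n$. If $f$ is entire and non-constant, the maximum principle gives such a $\zeta$ with $|f(\zeta)|>\mm(f,s_n)$. Then $f$ belongs to the corresponding set $\ck$ for all large $k$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(b)}]
By Theorem \ref{thm:B}, the constants form a hypercyclic algebra for a typical $T$. Let $T$ be as in Proposition \ref{prop:growth}, and let $f$ be a non-constant entire function. It suffices to find a nonzero element of the closed algebra generated by $f$ which is not hypercyclic.

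The numbers $\Lambda_n=\mm(f,s_n)$ tend to infinity, so $\Lambda_n\ge2$ for $n\ge n_0$, say. Choose strictly increasing integers $l_n\ge n$ with $\norm{T^nf^{l_n}}_J>\Lambda_n^{l_n}$. Let $(\xi_n)$ be independent random variables, uniformly distributed in the unit disk, and put
\[
g=\sum_{n\ge n_0}\xi_n\,\Lambda_n^{-l_n/2}f^{l_n}.
\]
Since $\Lambda_n\to\infty$, this series converges in $\oc$. So $g$ lies in the closed algebra generated by $f$.

For fixed $n\ge n_0$ we have $T^ng=u+\xi_nv$, where $u$ is independent of $\xi_n$, and $v$ is a fixed function with $\norm v_J>2^{n/2}$. Given $u$, the set of $\xi$ with $\norm{u+\xi v}_J\le1$ has diameter at most $2^{1-n/2}$. Hence $\norm{T^ng}_J\le1$ with probability at most $2^{2-n}$. By the Borel--Cantelli lemma, almost surely $\norm{T^ng}_J>1$ for all large $n$. Such a function $g$ is nonzero. Its orbit meets the open set $\{h\;;\;\norm h_J<1\}$ only finitely often, so it is not dense.
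\end{proof}

\end{document}
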